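\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Linear Alignment and Quantum Coloring on Sparse Random Graphs:
The Gain Is at Most Logarithmic in the Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A network of $n$ links is considered whose interference pattern is a random
$d$-regular graph, with $d$ fixed and $n\to\infty$. Scheduling gives about
$(2\log d)/d$ degrees of freedom per link. The objective is to find how much
more can be obtained by linear interference alignment over $D$ channel uses.
An upper bound of order $\log^2 d\,\log(dD)/d$ is derived. Hence, the gain
over scheduling is at most logarithmic in $D$, and the rate per link is
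$d^{-1+o(1)}$ for all block lengths up to $\exp(d^{o(1)})$. The same bound
shows that a quantum coloring with entanglement of local dimension $D$ needs
$\Omega(d/(\log^2 d\,\log(dD)))$ colors, also in the binomial random graph of
mean degree $d$. The spectral bound is only of order $\sqrt d$, and it is shown
that attaining it would take $\Omega(\sqrt d/\log^2 d)$ qubits. For dimensions
up to $\exp(\mathrm{polylog}\,d)$, this proves the sparse case of a conjecture
of Cameron, Montanaro, Newman, Severini and Winter up to a polylogarithmic
factor. The restriction on $D$ is removed for schemes that are configured
locally. For general schemes of unlimited dimension, the problem remains open.
\end{abstract}

\begin{IEEEkeywords}
Topological interference management, index coding, quantum chromatic number,
random graph, matrix concentration.
\end{IEEEkeywords}

\section{Introduction}

The simplest way to share a channel among interfering links is to schedule, in
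each slot, an independent set of the interference graph. A richer option is to
assign subspaces to the links instead of slots, so that the interference at
each receiver is aligned and can be removed. When the transmitters know only
the graph, this is the linear part of topological interference management,
which is equivalent to linear index coding over $\mathbb C$ \cite{Jafar}. Its
limit for long blocks is described by the fractional Haemers bound
\cite{BukhCox}. Alignment beats scheduling on suitably designed graphs. It is
natural to ask whether it does so on a typical graph.

Most of the known answers concern scalar schemes, in which every link sends one
stream. For such schemes, the question was studied in \cite{HavivLangberg} and
settled, up to a constant factor, in \cite{GRW} for finite fields and in
\cite{ABGMM} for all fields and interference graphs of degree at least
$n^{0.01}$. These results say little about vector schemes. By keeping one
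stream per link, they only show that the block length is at least of the order
of the chromatic number. Once the block is longer than that, they place no
restriction on the rate.

The same difficulty appears in quantum information. The quantum chromatic
number $\chi_q$ is the least number of colors with which two entangled players
can always win the graph coloring game. It can be exponentially smaller than the
chromatic number $\chi$, but Cameron \emph{et al.} conjectured that
$\chi_q=\chi$ for random graphs \cite[Sec.~VII]{CMNSW}. On a random
$d$-regular graph, $\chi$ is about $d/(2\log d)$ \cite{FriezeLuczak}. To our
knowledge, the best published lower bound on $\chi_q$ is the spectral one
\cite{ElphickWocjan}, which is about $\sqrt d/2$ by \cite{Friedman}. We are not
aware of an improvement of this order even when the dimension of the
entanglement is limited to $d$.

In this paper, we consider both problems on random graphs of fixed degree $d$,
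with a fixed dimension $D$. We show that the gain over scheduling, and the gain
of quantum over classical coloring, are $O(\log d\,\log(dD))$. This determines
the exponent of $d$ in both problems for all $D\le\exp(d^{o(1)})$. It improves
the order of the spectral bound whenever $\log D=o(\sqrt d/\log^2 d)$. We do not
prove the exact equality conjectured in \cite{CMNSW}, and for unrestricted
schemes we do not treat dimensions that grow with $n$.

A direct union bound over the choices of all links pays for about $D^2$
parameters per link, and is useless once $D^2$ exceeds $d$. Instead, we shorten
the description of a scheme in rounds. In each round, the label of a link is
replaced by a sample of $\lfloor d/16\rfloor$ labels that its neighbors might
have, and its matrix is replaced by the conditional mean given this sample. In
a random graph, this halves a bound on the information in the labels. A matrix
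Chernoff bound shows that it adds little interference. After $O(\log(dD))$
rounds, neighboring labels are nearly independent, and the interference can be
computed.

The information inequality that we use is a form of the first moment bound of
Bollob\'as \cite{Bollobas}, developed for general labelings by Backhausz and
Szegedy \cite{BS1,BS2}. The comparison of sample means with true means follows
the idea of information-theoretic generalization bounds \cite{RussoZou,XuRaginsky},
with the matrix inequality of \cite{Tropp}. The change of basis that precedes
the argument is a variant of Forster's transformation and of operator scaling
\cite{Forster,GGOW}. The new ingredient is the iterated resampling.

The paper is arranged as follows. Section~\ref{model} gives the model. The
upper bound is derived in Section~\ref{upper} from a mixing inequality, which
is proved in Section~\ref{mixing}. Section~\ref{optimality} compares the bound
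with scheduling. Quantum colorings are treated in Section~\ref{quantum}, and
unlimited block lengths in Section~\ref{unlimited}. Section~\ref{conclusion}
concludes the paper.

\emph{Notation:} $[L]=\{1,\dots,L\}$; $\log$ is the natural logarithm, and
information is measured in nats; $\tau(A)=\tr(A)/D$ for a $D\times D$ matrix
$A$; $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms, and
$\|\cdot\|_1$ is the $\ell_1$ norm of a probability mass function (pmf); a
\emph{positive contraction} is a Hermitian matrix with $0\preceq A\preceq I$,
so that $0\le\tau(AB)\le\tau(A)\le1$ for any two of them; $u\sim v$ means that
$u$ and $v$ are adjacent; a.a.s.\ stands for ``with probability tending to one
as $n\to\infty$,'' all other parameters being fixed.

\section{Network Model and Problem Formulation}\label{model}

The links are the vertices of a graph $G$ on $[n]$. We take $G$ uniformly at
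random among the simple graphs with a prescribed degree sequence
$d_1,\dots,d_n$, where
\begin{equation}\label{degrees}
\min_v d_v\ge d\ge16,\qquad \sum_v d_v^2=O(n).
\end{equation}
The main example is the random $d$-regular graph. The general form is needed
for binomial random graphs. We write $N=\sum_vd_v$ and $w_v=d_v/N$. For a
family of matrices $(A_v)$, we write $\bar A=\sum_vw_vA_v$.

Over a block of $D$ channel uses, receiver $v$ observes
\begin{equation}
y_v=h_{vv}x_v+\sum_{u\sim v}h_{vu}x_u+z_v\in\mathbb C^D,
\end{equation}
where $z_v$ is noise, and the gains $h_{vu}$ are nonzero and constant over the
block. The transmitters know $G$ but not the gains.

A \emph{linear scheme} of block length $D$ gives link $v$ a number $k_v\ge0$ of
streams, a complex $D\times k_v$ precoder $T_v$, and a $k_v\times D$ receive
filter $F_v$, such that
\begin{equation}\label{scheme}
F_vT_v=I_{k_v}\quad\forall v,\qquad F_vT_u=0\quad\forall u\sim v.
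\end{equation}
These matrices may depend on the whole graph in an arbitrary way. The
\emph{rate per link} of the scheme is
\begin{equation}
r=\sum_vw_v\frac{k_v}{D}.
\end{equation}
For a regular graph, this is the average number of degrees of freedom per link.
We denote by $r_D^*$ the largest rate per link among the schemes of block
length at most $D$. A scheme with $D=1$ is an independent set, and time sharing
among independent sets does not increase $r$. Hence, $r_1^*$ is the performance
of scheduling.

\section{Upper Bound}\label{upper}

In this section, we bound $r^*_D$.

\begin{theorem}\label{main}
Let $c=4\cdot10^4$. For every fixed $d\ge16$ and $D\ge1$, a.a.s.
\begin{equation}\label{mainbound}
r_D^*\le c\,\frac{\log^2d\,\log(dD)}{d}.
\end{equation}
\end{theorem}

The proof needs two results. The first one states that matrices placed on the
vertices of $G$ cannot overlap much less along the edges than they do between
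two independent vertices. It does not involve the dimension. For an integer
$L\ge3$, define
\begin{equation}\label{rounds}
R=R(d,L)=\left\lceil\log_2\left(d^3\log L\right)\right\rceil.
\end{equation}

\begin{theorem}\label{mix}
Fix $d\ge16$, $L\ge3$ and $\epsilon>0$. A.a.s., the following holds for all
dimensions and all $\rho\in[1/d,1]$ simultaneously. If $A_v,B_v$ are positive
contractions, the pair $(A_v,B_v)$ takes at most $L$ values, and
$\tau(\bar A),\tau(\bar B)\le\rho$, then
\begin{equation}\label{mixbound}
\sqrt{\tau(\bar A\bar B)}\le
\Bigl(\frac1N\sum_{(u,v):\,u\sim v}\tau(A_uB_v)\Bigr)^{1/2}
+70\log d\,\sqrt{\frac{R\rho}{d}}+\epsilon.
\end{equation}
\end{theorem}

\begin{IEEEproof}
See Section~\ref{mixing}.
\end{IEEEproof}

The second result puts a scheme in a position in which the transmit spaces and
the receive spaces have almost the same average.

\begin{lemma}\label{balance}
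For every linear scheme and every $\delta>0$, there is an invertible matrix $g$
with the following property. If $P_v$ and $Q_v$ are the orthogonal projections
onto the column spaces of $gT_v$ and $(F_vg^{-1})^*$, then
$\|\bar P-\bar Q\|\le\delta$.
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{appbalance}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{main}]
Put $\delta=d^{-3}$, $\epsilon=1/(10d)$ and $L=d^{8D^2}$, and assume that $G$
has the property in Theorem~\ref{mix}. Consider a scheme of block length
$D'\le D$. We may assume $r>64/d$, which gives
\begin{equation}\label{small}
\delta\le2^{-16}r^2,\qquad\epsilon\le r/640.
\end{equation}
Take $P_v$ and $Q_v$ from Lemma~\ref{balance}. Both have rank $k_v$, so
$\tau(\bar P)=\tau(\bar Q)=r$. By \eqref{scheme}, $Q_vP_u=0$ for $u\sim v$.
Also,
\begin{equation}
\tau(\bar P\bar Q)\ge\tau(\bar P^2)-\delta\ge r^2-\delta.
\end{equation}

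The positive contractions lie in the unit ball of a real normed space of
dimension $D'^2$. By the volume bound, they have a $\delta$-net in the operator
norm that consists of at most $(3/\delta)^{D^2}\le d^{4D^2}$ positive
contractions. Let $A_v$ and $B_v$ be points of the net within $\delta$ of $P_v$
and $Q_v$. The pair $(A_v,B_v)$ takes at most $L$ values. We have
$\tau(A_uB_v)\le2\delta$ for $u\sim v$, and $\tau(\bar A\bar B)\ge r^2-3\delta$.
Theorem~\ref{mix} with $\rho=\min\{1,r+\delta\}$ yields
\begin{equation}
\sqrt{r^2-3\delta}-\sqrt{2\delta}-\epsilon\le70\log d\,\sqrt{R(r+\delta)/d}.
\end{equation}
By \eqref{small}, the left side is at least $0.99r$, and $r+\delta\le1.001r$.
Hence,
\begin{equation}\label{rR}
r\le5100\,R\,\frac{\log^2d}{d}.
\end{equation}
Finally, $R\le\log_2(16d^3D^2\log d)\le5\log_2(dD)$, and \eqref{mainbound}
follows.
\end{IEEEproof}

\section{The Mixing Inequality}\label{mixing}

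This section proves Theorem~\ref{mix}. The \emph{edge law} of a labeling $x$ of
the vertices is the symmetric pmf
\begin{equation}
\pi_x(a,b)=\frac1N\bigl|\{(u,v):u\sim v,\ x(u)=a,\ x(v)=b\}\bigr|.
\end{equation}
Its marginals give weight $w_v$ to the label of vertex $v$. We call a symmetric
pmf $\pi$ on $[L]^2$ \emph{admissible} if, for every $\epsilon>0$,
\begin{equation}
\limsup_{n\to\infty}\Pr\bigl(\exists\,x:[n]\to[L]\text{ with }
\|\pi_x-\pi\|_1\le\epsilon\bigr)>0.
\end{equation}
The next lemma contains all that we use about the random graph.

\begin{lemma}\label{info}
Let $(X,X')$ have an admissible law. Let $U$ and $U'$ be obtained by passing
$X$ and $X'$ through two independent copies of a channel with a finite output
alphabet. Then
\begin{equation}\label{infoeq}
I(U;U')\le\frac2d\,I(X;U).
\end{equation}
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{appinfo}.
\end{IEEEproof}

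We need a version for two different channels. Let $U,V$ be their outputs on the
input $X$, and let $U',V'$ be their outputs on the input $X'$, all four being
independent given $(X,X')$. Applying \eqref{infoeq} to the channel
$X\mapsto(U,V)$, we obtain
\begin{equation}\label{two}
I(U;V')\le\frac2d\,I(X;U,V)\le\frac2d\bigl(I(X;U)+I(X;V)\bigr).
\end{equation}

To control the effect of sampling, we use the following consequence of Lieb's
concavity theorem.

\begin{theorem}[{\cite[Lemma 3.4]{Tropp}}]\label{tropp}
If $H_0,\dots,H_m$ are independent, bounded, random Hermitian matrices, then
$\E\tr\exp\bigl(\sum_jH_j\bigr)\le\tr\exp\bigl(\sum_j\log\E e^{H_j}\bigr)$.
\end{theorem}

\begin{lemma}\label{sample}
Let $Y_1,\dots,Y_m$ be i.i.d.\ positive contractions with mean $M$, and let
$Z=M-\frac1m\sum_jY_j$. Let $\Gamma$ be a random positive contraction, which may
depend on the $Y_j$ arbitrarily. For all $\theta,\lambda>0$,
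\begin{equation}
\E\tau(\Gamma Z)\le\frac\theta2\,\E\tau(\Gamma M)
+\frac{\lambda\,\E\tau(\Gamma)+e^{-\lambda}}{\theta m}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Put $\beta=\theta-\theta^2/2$. For $y\in[0,1]$, we have
$e^{-\theta y}\le1-\beta y$. Therefore,
$\log\E e^{-\theta Y_j}\preceq\E e^{-\theta Y_j}-I\preceq-\beta M$. Define
\begin{equation}
K=m\beta M-\theta\sum_jY_j=\theta m\Bigl(Z-\frac\theta2M\Bigr).
\end{equation}
Theorem~\ref{tropp}, with $H_0=m\beta M$ and $H_j=-\theta Y_j$, and the
monotonicity of the trace exponential give $\E\tau(e^K)\le1$. Since
$K\preceq\lambda I+e^{-\lambda}e^K$ and $0\preceq\Gamma\preceq I$, we have
$\tau(\Gamma K)\le\lambda\tau(\Gamma)+e^{-\lambda}\tau(e^K)$. Taking
expectations and dividing by $\theta m$ proves the lemma.
\end{IEEEproof}

The following lemma is the main step of the paper.

\begin{lemma}\label{resample}
Let $(X,X')$ have an admissible law on $[L]^2$, and let $\rho\in[1/d,1]$. Let
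$A(a)$ and $B(a)$, $a\in[L]$, be positive contractions whose means
$\bar A=\E A(X)$ and $\bar B=\E B(X)$ satisfy $\tau(\bar A),\tau(\bar B)\le\rho$.
Then
\begin{equation}\label{resampleeq}
\sqrt{\tau(\bar A\bar B)}\le\sqrt{\E\tau\bigl(A(X)B(X')\bigr)}
+70\log d\,\sqrt{R\rho/d}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
The left side is at most $\sqrt\rho$, so we may assume $R\le d$. Put
\begin{equation}
m=\lfloor d/16\rfloor\ge d/32,\qquad\lambda=2\log d,\qquad
\ell=\rho\log(e/\rho).
\end{equation}
Note that $1/d\le\ell\le1.4\,\rho\log d$.

\emph{Step 1: Resampling.} We construct channels $W_0,\dots,W_R$ on $[L]$ with
finite output alphabets, and functions $C_t$ that map the outputs of $W_t$ to
positive contractions. Write $U_t$ and $U'_t$ for the outputs of $W_t$ on the
inputs $X$ and $X'$. The channels at the two ends always act independently.
Define
\begin{equation}
J_t=I(X;U_t),\qquad\eta_t=\E\tau\bigl(C_{t-1}(U_{t-1})\,C_t(U'_t)\bigr).
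\end{equation}
Let $W_0$ and $W_1$ be the identity channel, and let $C_0=A$ and $C_1=B$. Thus,
$\eta_1=\E\tau(A(X)B(X'))$.

For $1\le t\le R-1$, the channel $W_{t+1}$ acts as follows. It first generates
$U=U_{t-1}$ from $X$. It then draws $S_1,\dots,S_m$ independently from the
conditional law of $U'_t$ given $U_{t-1}=U$, using fresh randomness. Its output
is $U_{t+1}=S=(S_1,\dots,S_m)$. We set
\begin{equation}\label{post}
C_{t+1}(S)=\E\bigl[C_{t-1}(U)\mid S\bigr].
\end{equation}
This is a positive contraction. Its mean is that of $C_{t-1}(U_{t-1})$. Hence,
$\E C_t(U_t)$ equals $\bar A$ for even $t$ and $\bar B$ for odd $t$.

\emph{Step 2: The information decays.} We have
\begin{equation}
J_{t+1}\stackrel{(a)}{\le}I(U;S)\stackrel{(b)}{\le}m\,I(U_{t-1};U'_t)
\stackrel{(c)}{\le}\frac{2m}{d}(J_{t-1}+J_t)\le\frac{J_{t-1}+J_t}{8},
\end{equation}
where (a) is data processing, (b) holds because the $S_j$ are independent given
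$U$ and each $(U,S_j)$ has the law of $(U_{t-1},U'_t)$, and (c) is \eqref{two}.
Since $J_0,J_1\le\log L$, induction gives $J_t\le2^{1-t}\log L$. By \eqref{two}
and \eqref{rounds},
\begin{equation}
I(U_{R-1};U'_R)\le\frac{12\cdot2^{-R}\log L}{d}\le\frac{12}{d^4}.
\end{equation}
If $U_{R-1}$ and $U'_R$ were independent, $\eta_R$ would equal
$\tau(\bar A\bar B)$. The function averaged in $\eta_R$ takes values in $[0,1]$,
so Pinsker's inequality gives
\begin{equation}\label{end}
\tau(\bar A\bar B)\le\eta_R+\frac{\sqrt6}{d^2}\le\eta_R+\frac{\ell}{m}.
\end{equation}

\emph{Step 3: The cost of one round.} Fix $t$, and abbreviate
\begin{equation}
C=C_{t-1}(U),\quad C^+=C_{t+1}(S),\quad M=\E[C_t(U'_t)\mid U],\quad
\hat M=\frac1m\sum_jC_t(S_j),\quad Z=M-\hat M.
\end{equation}
Since $\E[\hat M\mid U]=M$, and since $\hat M$ is a function of $S$,
\eqref{post} gives
\begin{equation}
\eta_t=\E\tau(CM)=\E\tau(C\hat M)=\E\tau(C^+\hat M).
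\end{equation}
The law of $(X,X')$ is symmetric, and $S$ is independent of $U'_t$ given $U$.
Hence, $\eta_{t+1}=\E\tau(C^+C_t(U'_t))=\E\tau(C^+M)$. It follows that
\begin{equation}\label{diff}
\eta_{t+1}-\eta_t=\E\tau\bigl((C^+-C)Z\bigr).
\end{equation}
Define
\begin{equation}
\Delta=\sqrt{C^+}-\sqrt C,\qquad\delta_t=\E\tau(\Delta^2),\qquad
\kappa_t=\frac{\lambda\delta_t+e^{-\lambda}}{m}.
\end{equation}
We substitute $C^+-C=\Delta\sqrt C+\sqrt C\Delta+\Delta^2$ into \eqref{diff}.

The matrix $C$ is a function of $U$, and $\E[Z^2\mid U]\preceq M/m$. Therefore,
$\E\tau(CZ^2)\le\eta_t/m$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{first}
\E\tau\bigl((\Delta\sqrt C+\sqrt C\Delta)Z\bigr)
\le2\sqrt{\delta_t\eta_t/m}\le2\sqrt{\kappa_t\eta_t}.
\end{equation}
For the remaining term, $\Delta^2$ is a positive contraction, and
$\Delta^2\preceq2C+2C^+$. We apply Lemma~\ref{sample} conditionally on $U$, with
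$Y_j=C_t(S_j)$ and $\Gamma=\Delta^2$, and then average over $U$. This gives
\begin{equation}\label{second}
\E\tau(\Delta^2Z)\le\inf_{\theta>0}
\Bigl[\theta(\eta_t+\eta_{t+1})+\frac{\kappa_t}{\theta}\Bigr]
=2\sqrt{\kappa_t(\eta_t+\eta_{t+1})}.
\end{equation}
By \eqref{diff}, \eqref{first} and \eqref{second},
$\eta_{t+1}-\eta_t\le4\sqrt{\kappa_t}\,(\sqrt{\eta_t}+\sqrt{\eta_{t+1}})$. Hence,
\begin{equation}\label{step}
\sqrt{\eta_{t+1}}\le\sqrt{\eta_t}+4\sqrt{\kappa_t}.
\end{equation}

\emph{Step 4: The costs telescope.} Let
$h_t=\E\tau\bigl(C_t(U_t)\log C_t(U_t)\bigr)$. A uniformly chosen eigenvalue of
$C_t(U_t)$ lies in $[0,1]$ and has some mean $\rho_t\le\rho$. By Jensen's
inequality, $0\ge h_t\ge\rho_t\log\rho_t\ge-\ell$.

Let $(a_i,e_i)$ and $(b_j,f_j)$ be orthonormal eigensystems of $C$ and $C^+$.
The scalar inequality $a\log(a/b)-a+b\ge(\sqrt a-\sqrt b)^2$, summed with the
weights $|\langle e_i,f_j\rangle|^2$, gives
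\begin{equation}
\tau(\Delta^2)\le\tau\bigl(C\log C-C\log C^+-C+C^+\bigr).
\end{equation}
Here the terms with $a_i>0=b_j$ have zero weight, because \eqref{post} places
the range of $C$ inside that of $C^+$ with probability one. Taking expectations
and using \eqref{post} again, we get $\delta_t\le h_{t-1}-h_{t+1}$. Thus,
$\sum_{t=1}^{R-1}\delta_t\le2\ell$. Since $Re^{-\lambda}\le1/d\le\ell$,
\begin{equation}\label{sumk}
\sum_{t=1}^{R-1}\kappa_t\le\frac{4\ell\log d+\ell}{m}\le\frac{5\ell\log d}{m}.
\end{equation}
Combining \eqref{end}, \eqref{step} and \eqref{sumk} with the Cauchy--Schwarz
inequality, we obtain
\begin{equation}
\sqrt{\tau(\bar A\bar B)}\le\sqrt{\eta_1}+4\sqrt{\frac{5R\ell\log d}{m}}
+\sqrt{\frac\ell m}\le\sqrt{\eta_1}+10\sqrt{\frac{R\ell\log d}{m}}.
\end{equation}
The bounds $m\ge d/32$ and $\ell\le1.4\,\rho\log d$ now give \eqref{resampleeq}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{mix}]
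Fix $\epsilon'>0$. The symmetric pmfs on $[L]^2$ whose distance from every
admissible pmf is at least $\epsilon'$ form a compact set. Each of them is not
admissible, so it has a neighborhood that a.a.s.\ contains no edge law. Finitely
many of these neighborhoods cover the set. Hence, a.a.s., every labeling
$x:[n]\to[L]$ has $\|\pi_x-\pi\|_1<\epsilon'$ for some admissible $\pi$.

On this event, write $(A_v,B_v)=(A(x(v)),B(x(v)))$, with zero matrices for the
unused labels. Replacing $\pi_x$ by $\pi$ changes $\bar A$ and $\bar B$ by at
most $\epsilon'$ in the operator norm. It changes the edge average in
\eqref{mixbound} by at most $\epsilon'$. Lemma~\ref{resample}, with
$\min\{1,\rho+\epsilon'\}$ in place of $\rho$, therefore gives \eqref{mixbound}
with the error term
\begin{equation}
\sqrt{2\epsilon'}+\sqrt{\epsilon'}+70\log d\,\sqrt{R\epsilon'/d}.
\end{equation}
This does not depend on the matrices, on their dimension, or on $\rho$. It is at
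most $\epsilon$ when $\epsilon'$ is small enough.
\end{IEEEproof}

\section{Optimality Results}\label{optimality}

We now compare Theorem~\ref{main} with scheduling, whose performance is known.

\begin{theorem}[\cite{FriezeLuczak}]\label{classical}
For every $\epsilon>0$ and every sufficiently large fixed $d$, the random
$d$-regular graph a.a.s.\ has independence number between
$(2-\epsilon)n(\log d)/d$ and $(2+\epsilon)n(\log d)/d$, and chromatic number at
most $(1+\epsilon)d/(2\log d)$.
\end{theorem}

\begin{corol}\label{gain}
Let $d$ be sufficiently large, and let $D$ be fixed. For the random $d$-regular
graph, a.a.s.
\begin{equation}
1\le\frac{r_D^*}{r_1^*}\le c\,\log d\,\log(dD).
\end{equation}
\end{corol}

\begin{IEEEproof}
Theorem~\ref{classical} gives $r_1^*\ge(\log d)/d$. Divide \eqref{mainbound} by
this bound.
\end{IEEEproof}

Two ranges of the block length are of interest. In both, $n\to\infty$ first and
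$d\to\infty$ afterwards.

\paragraph{Polynomial block length} If $D\le d^{O(1)}$, the gain of alignment
is $O(\log^2d)$.

\paragraph{Subexponential block length} If $D\le\exp(d^{o(1)})$, then
$r_D^*=d^{-1+o(1)}$. More precisely, for any fixed $\gamma>0$, a gain of
$d^\gamma$ requires $\log D=\Omega(d^\gamma/\log d)$.

\section{Quantum Colorings}\label{quantum}

In the coloring game, each of two separated players receives a vertex and
returns one of $q$ colors. The answers must agree on equal vertices and differ
on adjacent vertices. Following \cite{Lalonde}, let $\chi_q^{[D]}(G)$ be the
least number of colors for which the players can win with certainty, using an
entangled state of local dimension at most $D$. Then
$\chi_q(G)=\min_D\chi_q^{[D]}(G)$ and $\chi_q^{[D]}(G)\le\chi(G)$.

By \cite[Proposition 1 and its proof]{CMNSW}, such a strategy gives orthogonal
projections $E_{v,i}$, $i\in[q]$, on a space of dimension at most $D$, with
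\begin{equation}\label{qcol}
\sum_{i=1}^qE_{v,i}=I\quad\forall v,\qquad
E_{u,i}E_{v,i}=0\quad\forall u\sim v,\ \forall i.
\end{equation}

\begin{theorem}\label{qtheorem}
Fix $D$, and let $G$ be as in \eqref{degrees}. A.a.s.,
\begin{equation}\label{qbound}
\chi_q^{[D]}(G)\ge\frac{d}{c\,\log^2d\,\log(dD)}.
\end{equation}
The same bound holds for the binomial random graph $\mathcal G(n,a/n)$, for
fixed $a\ge64$, with $d=\lfloor a/4\rfloor$.
\end{theorem}

\begin{IEEEproof}
By \eqref{qcol}, some color $i$ satisfies $\sum_vw_v\tau(E_{v,i})\ge1/q$. Let
the columns of $T_v$ be an orthonormal basis of the range of $E_{v,i}$, and let
$F_v=T_v^*$. This is a linear scheme with $r\ge1/q$, so Theorem~\ref{main} gives
\eqref{qbound}.

For $\mathcal G(n,a/n)$, it is enough to prove the bound for a subgraph. We take
the $d$-core, which is obtained by repeatedly deleting vertices of degree less
than $d$. A.a.s., the graph has at least $0.45an$ edges, and its squared degrees
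sum to at most $2(a^2+a)n$. The deletions remove at most $an/4$ edges. Thus, the
core has at least $an/5$ edges and, by the Cauchy--Schwarz inequality,
$\Omega(n)$ vertices. Its degree sequence therefore satisfies \eqref{degrees}.

Given its vertex set and its degrees, the core is uniformly distributed. Indeed,
replacing it by another graph with the same vertices and degrees produces an
equally likely graph, whose core is the replacement. The first part of the
theorem holds for every sequence of degree sequences satisfying \eqref{degrees}.
It therefore holds uniformly over the degree sequences above, and applies to the
core.
\end{IEEEproof}

The chromatic number of the random $d$-regular graph is given by
Theorem~\ref{classical}. That of $\mathcal G(n,d/n)$ is also
$(1+o(1))\,d/(2\log d)$ as $d\to\infty$ \cite{Luczak}. Together with
Theorem~\ref{qtheorem}, this gives the following result.

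\begin{corol}
Let $G$ be the random $d$-regular graph or $\mathcal G(n,d/n)$, with $d$
sufficiently large, and let $D$ be fixed. A.a.s.,
\begin{equation}
1\le\frac{\chi(G)}{\chi_q^{[D]}(G)}=O\bigl(\log d\,\log(dD)\bigr),
\end{equation}
with an absolute implied constant.
\end{corol}

In particular, a quantum coloring with $O(\sqrt d)$ colors, the order allowed by
the spectral bound, needs $\log_2D=\Omega(\sqrt d/\log^2d)$ qubits per player.
With $\mathrm{polylog}\,d$ qubits, the quantum and classical chromatic numbers
agree up to a factor of $\mathrm{polylog}\,d$.

\section{Unlimited Block Length}\label{unlimited}

In the previous sections, the block length was used only to bound the size of a
net. A natural question is what remains when the block length is arbitrary, but
each link is configured from a limited amount of information. We say that a
scheme has \emph{codebook size} $L$ if the pair $(T_v,F_v)$ takes at most $L$
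values. The codebook itself may depend on $G$.

\begin{theorem}\label{codebook}
Fix $d\ge16$ and $L\ge3$. A.a.s., every linear scheme of codebook size $L$ and
of any block length satisfies
\begin{equation}
r\le5100\,\left\lceil\log_2(d^3\log L)\right\rceil\frac{\log^2d}{d}.
\end{equation}
\end{theorem}

\begin{IEEEproof}
The matrix $g$ in Lemma~\ref{balance} is common to all links. Hence, $(P_v,Q_v)$
takes at most $L$ values. Repeat the proof of Theorem~\ref{main} with $A_v=P_v$
and $B_v=Q_v$, up to \eqref{rR}.
\end{IEEEproof}

This covers decentralized schemes. Suppose that every link holds a string of $b$
bits. Call a scheme \emph{$t$-local} if $(T_v,F_v)$ is determined, through a
rule common to all links, by the ball of radius $t$ around $v$ and the strings in
that ball.

\begin{corol}
Fix $d\ge16$, $t$ and $b$. For the random $d$-regular graph, a.a.s.\ every
$t$-local scheme, of any block length, satisfies
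\begin{equation}
r=O\left(\frac{\log^2d}{d}\,\bigl((t+1)\log d+\log(b+2)\bigr)\right),
\end{equation}
with an absolute implied constant.
\end{corol}

\begin{IEEEproof}
A ball has at most $s=d^{t+1}$ vertices. The number of rooted balls with strings
is therefore at most $s\,2^{s^2}2^{bs}\le2^{(b+2)s^2}$. Apply
Theorem~\ref{codebook} with this value of $L$.
\end{IEEEproof}

\section{Conclusion}\label{conclusion}

Linear alignment and quantum coloring have been studied on sparse random graphs.
In dimension $D$, their gain over scheduling and over classical coloring is
$O(\log d\,\log(dD))$. This fixes the exponent of $d$ for all dimensions up to
$\exp(d^{o(1)})$. For schemes that use a finite codebook or local information,
a similar bound holds in every dimension. The proof repeatedly replaces a label
by a sample of the labels of possible neighbors, which reduces the information
geometrically at a small total cost in interference.

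Two questions remain. We do not know whether the factor $\log D$ is needed.
Also, the counting in Lemma~\ref{info} requires the alphabets to be fixed before
$n$ grows. Hence, our results do not exclude a large gain from a globally
designed scheme whose dimension grows with the network.

\appendices

\section{Proof of Lemma~\ref{balance}}\label{appbalance}

For an invertible $g$, define
\begin{equation}
\phi(g)=\sum_{v:\,k_v>0}w_v\Bigl[\log\det\bigl((gT_v)^*(gT_v)\bigr)
+\log\det\bigl((F_vg^{-1})(F_vg^{-1})^*\bigr)\Bigr].
\end{equation}
If $FT=I$, the Cauchy--Binet formula and the Cauchy--Schwarz inequality give
$\det(T^*T)\det(FF^*)\ge|\det(FT)|^2=1$. Hence, $\phi\ge0$.

Let $H$ be Hermitian, and let $T$ have full column rank. Let $\Pi(s)$ be the
orthogonal projection onto the column space of $e^{sH}T$. Then
$\Pi'=(I-\Pi)H\Pi+\Pi H(I-\Pi)$. Consequently, the function
$\psi(s)=\log\det(T^*e^{2sH}T)$ satisfies
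\begin{equation}
\psi'(s)=2\tr(H\Pi(s)),\qquad
\psi''(s)=4\|(I-\Pi(s))H\Pi(s)\|_F^2\le4\|H\|_F^2.
\end{equation}
We apply this to $gT_v$ with $H$, and to $(F_vg^{-1})^*$ with $-H$. With
$\bar P$ and $\bar Q$ computed at $g$, we obtain
\begin{equation}
\phi(e^{sH}g)\le\phi(g)+2s\tr\bigl(H(\bar P-\bar Q)\bigr)+4s^2\|H\|_F^2.
\end{equation}
The choice $H=\bar Q-\bar P$ and $s=1/4$ lowers $\phi$ by at least
$\|\bar P-\bar Q\|_F^2/4$. Hence, any $g$ with $\phi(g)\le\inf\phi+\delta^2/4$
has $\|\bar P-\bar Q\|\le\|\bar P-\bar Q\|_F\le\delta$.

\section{Proof of Lemma~\ref{info}}\label{appinfo}

The proof is a first moment argument. Let $\pi$ be the law of $(X,X')$, let $W$
be the channel, and let $\sigma$ be the law of $(U,U')$. Let $\nu$ be the law of
$U$, and let $\mathcal U$ be its support. For labels $a$ with $\Pr(X=a)=0$, we
redefine $W(\cdot|a)=\nu$, which does not affect \eqref{infoeq}. All the
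divergences $K_a=D_{\mathrm{KL}}(W(\cdot|a)\,\|\,\nu)$ are then finite, and
$I(X;U)=\sum_a\Pr(X=a)K_a$. For a pmf $\sigma'$ on $\mathcal U^2$, write
$I(\sigma')$ for the mutual information between its coordinates.

Fix $\delta>0$. Choose $\epsilon>0$ so small that
$I(\sigma')\ge I(\sigma)-\delta$ whenever $\|\sigma'-\sigma\|_1\le2\epsilon$,
and that $\epsilon\max_aK_a\le\delta$. Define
\begin{equation}
\mathcal Z=\sum_{f:[n]\to\mathcal U,\ \|\pi_f-\sigma\|_1\le2\epsilon}\ \prod_v\nu(f(v)).
\end{equation}

\subsection{Upper Bound on $\mathcal Z$}

Consider the configuration model, in which the $N$ half-edges are paired
uniformly at random. Conditioned on being simple, it has the law of $G$. By
\cite{Janson}, the condition $\sum_vd_v^2=O(N)$ implies that the probability of
being simple is bounded away from zero.

Fix $f$ and a possible edge law $\sigma'$. Put $M_{ab}=N\sigma'(a,b)$ and
$N_a=\sum_bM_{ab}$. Here $N_a$ is the number of half-edges with label $a$, and
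$M_{aa}$ is even. The probability that $\pi_f=\sigma'$ is
\begin{equation}
\frac{1}{(N-1)!!}\prod_a\frac{N_a!}{\prod_bM_{ab}!}
\prod_{a<b}M_{ab}!\prod_a(M_{aa}-1)!!
=\exp\Bigl(-\frac N2I(\sigma')+O(\log N)\Bigr),
\end{equation}
by Stirling's formula. There are only polynomially many possible $\sigma'$, and
the weights $\prod_v\nu(f(v))$ sum to one. Hence,
$\E\mathcal Z\le\exp(-\frac N2(I(\sigma)-2\delta))$ for large $n$. By Markov's
inequality, a.a.s.
\begin{equation}\label{Zup}
\mathcal Z\le\exp\Bigl(-\frac N2\bigl(I(\sigma)-3\delta\bigr)\Bigr).
\end{equation}

\subsection{Lower Bound on $\mathcal Z$}

Since $\pi$ is admissible, for infinitely many $n$ there is a graph that
satisfies \eqref{Zup} and has a labeling $x$ with $\|\pi_x-\pi\|_1\le\epsilon$.
On such a graph, draw $f(v)$ from $W(\cdot|x(v))$, independently for all $v$.

The mean of $\pi_f$ is within $\epsilon$ of $\sigma$. Disjoint edges have
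independent labels, so each entry of $\pi_f$ has variance
$O(\sum_vd_v^2/N^2)=O(1/n)$. The log-likelihood ratio
\begin{equation}
\Lambda(f)=\sum_v\log\frac{W(f(v)|x(v))}{\nu(f(v))}
\end{equation}
has variance $O(n)$. Since $d_v\ge d$ and $K_a\ge0$, its mean satisfies
\begin{equation}
\sum_vK_{x(v)}\le\frac Nd\sum_vw_vK_{x(v)}\le\frac Nd\bigl(I(X;U)+\delta\bigr).
\end{equation}
By Chebyshev's inequality, for large $n$, the events
$\|\pi_f-\sigma\|_1\le2\epsilon$ and $\Lambda(f)\le\frac Nd(I(X;U)+2\delta)$
occur together with probability at least $1/2$. Since
$\prod_v\nu(f(v))=e^{-\Lambda(f)}\prod_vW(f(v)|x(v))$, it follows that
\begin{equation}\label{Zlow}
\mathcal Z\ge\frac12\exp\Bigl(-\frac Nd\bigl(I(X;U)+2\delta\bigr)\Bigr).
\end{equation}
Comparing \eqref{Zup} and \eqref{Zlow} as $n\to\infty$ gives
$I(\sigma)-3\delta\le\frac2d(I(X;U)+2\delta)$. Letting $\delta\to0$ proves the
lemma.

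\end{document}
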